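\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Analysis of Subspace Embeddings\\ Built from Exponential Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Woodruff and Zhang (COLT, 2013) showed that random exponential scaling followed by hashing embeds
any $d$-dimensional subspace of $\ell_p^n$ into $\ell_\infty$, obliviously and in input-sparsity
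time, with distortion $\poly(d)$. The target dimension is $\poly(d)$ for $p\le2$ and
$n^{1-2/p}\poly(d)\log n$ for $p>2$. We give a short proof of this theorem for the same matrices.
In a Lewis basis, the scaled matrix has fixed row directions and independent row lengths, and most
of the analysis follows from a one-line tail bound on these lengths. We use no stable
distributions and no level sets, and for $p<2$ we use no net.

For $1\le p<2$ we recover the explicit bounds of Woodruff and Zhang and remove their dependence on
$n$. For $p>2$ we recover their dimension and contraction bounds. Their dilation bound
$O((d\log d)^{1/p})$ for $p>2$ turns out to be false, and we prove the correct bound $O(\sqrt d)$.
The resulting distortion $\tilde O(d^{1/2+1/p})$ is optimal, up to powers of $\log d$, among all
oblivious embeddings into $\ell_\infty$ of comparable dimension.
\end{abstract}

\section{Introduction}

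Let $M$ be an $n\times d$ matrix with $n\gg d$. An oblivious subspace embedding is a random matrix
$\Pi$, drawn without looking at $M$, such that with constant probability a norm of $\Pi Mx$
approximates $\norm{Mx}_p$ for every $x$ at once. The worst factors by which it shrinks and
stretches a vector are its \emph{contraction} and \emph{dilation}, and their product is its
\emph{distortion}. One wants few rows, low distortion, and a product $\Pi M$ that can be formed in
time proportional to $\nnz(M)$, the number of non-zero entries of $M$.

Sarl\'os \cite{Sar06} applied such embeddings to least squares regression. Clarkson and Woodruff
\cite{CW13} reached input-sparsity time for $p=2$, and Nelson and Nguyen \cite{NN13} reduced the
number of rows. For $p=1$, Sohler and Woodruff \cite{SW11} used a dense Cauchy matrix. Meng and
Mahoney \cite{MM13} then covered $1\le p<2$ in input-sparsity time by hashing coordinates that had
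been scaled by $p$-stable variables.

Woodruff and Zhang \cite{WZ13}, following Andoni's sketch for a single vector \cite{And17}, scaled
by $u^{-1/p}$ with $u$ exponential, and so reached every $p$. Their analysis works in an Auerbach
basis and compares reciprocals of exponentials with stable variables. For $p<2$ it also imports the
dilation bound of \cite{MM13}, and its finer contraction bound uses dyadic level sets and a net.
The exposition for $p=1$ in \cite[Section 3.5]{Woo14} keeps the comparison with Cauchy variables.

Wang and Woodruff \cite{WW19,WW22} later obtained better distortion for $p<2$ with different
matrices, using tail bounds for stable variables and a split of each vector into heavy and light
coordinates. Several of these papers rely on the claim that every subspace has a
$(d^{1/p},1,p)$-well-conditioned basis. As Woodruff and Yasuda \cite{WY23} report, an error in
this claim was found in \cite{WW22}. They repair the arguments for $p<2$ using spanning sets taken
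from coresets for L\"owner--John ellipsoids. The analysis of $p>2$ in \cite{WZ13} uses the same
claim, and we know of no earlier correction of that case.

\subsection{Our Results}

We reprove the main theorem of \cite{WZ13}.

\begin{maintheorem}
Fix $1\le p<\infty$. There is a random matrix $\Pi$ with $n$ columns and $O(1)$ non-zero entries
per column such that, for each $M\in\R^{n\times d}$, with probability at least $0.9$,
\[
\norm{Mx}_p\le\norm{\Pi Mx}_\infty\le\poly(d)\norm{Mx}_p\qquad\text{for all }x\in\R^d .
\]
It has $\poly(d)$ rows if $p\le2$ and $n^{1-2/p}\poly(d)\log n$ rows if $p>2$. The product $\Pi M$
can be computed in $O(\nnz(M))$ time.
\end{maintheorem}

The factor $\log n$ is suppressed in the abstract of \cite{WZ13} but appears in its Theorem 1;
compare the $\Omega(n^{1-2/p}\log n)$ lower bound for linear sketches in \cite{ANPW13}. The explicit
forms of the result are Theorems \ref{thm:big}--\ref{thm:one} below. They are numbered as in the
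arXiv version of \cite{WZ13} and concern the same matrices. Table \ref{tab} compares the bounds.

\begin{itemize}
\item For $1\le p<2$, Theorems \ref{thm:small} and \ref{thm:one} imply the bounds stated in
\cite{WZ13}. In particular, the $\ell_1$ embedding has distortion $\tilde O(d^{3/2})$ for every
$n$, where $\tilde O$ hides powers of $\log d$.
\item For $p>2$, Theorem \ref{thm:big} gives the stated contraction and needs no more rows. Its
dilation is $O(\sqrt d)$ in place of the stated $O((d\log d)^{1/p})$.
\item That dilation bound is the one distortion estimate we do not recover, and it cannot be
recovered. Section \ref{sec:tight} shows that this matrix has dilation $\Omega(\sqrt d)$. It also
shows that, for every $p>2$, any oblivious embedding with $n^{1-2/p}\poly(d)\log n$ rows has
distortion $\Omega(d^{1/2+1/p}/\sqrt{\log d})$ when $n$ is large.
\end{itemize}

\begin{table}[t]
\centering\small
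\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c|}
\hline
Embedding & Source & Contraction & Dilation\\ \hline
$\ell_p\to\ell_\infty$, $p>2$ & \cite{WZ13} & $(d\log d)^{1/p}$ & $(d\log d)^{1/p}$ (false)\\
 & Theorem \ref{thm:big} & $(d\log d)^{1/p}$ & $\sqrt d$ (tight)\\ \hline
$\ell_p\to\ell_2$, $1\le p<2$ & \cite{WZ13} &
 $\min\{(d\log d)^{1/p},\,(d\log d\log n)^{1/p-1/2}\}$ & $(d\log d)^{1/p}$\\
 & Theorem \ref{thm:small} & $(d\log^2d)^{1/p-1/2}$ & $d^{1/p}$\\ \hline
$\ell_1\to\ell_1$ & \cite{WZ13} & $\min\{d\log d,\,\sqrt{d\log d\log n}\}$ & $\tilde O(d)$\\
 & Theorem \ref{thm:one} & $\sqrt d\log d$ & $\tilde O(d)$\\ \hline
\end{tabular}
\caption{Bounds for the matrices of \cite{WZ13}, up to constants depending on $p$.}
\label{tab}
\end{table}

The Main Theorem follows by rescaling $\Pi$. For $p>2$ use Theorem \ref{thm:big}. For $p<2$ use
Theorem \ref{thm:small} and $\norm z_\infty\le\norm z_2\le\sqrt m\norm z_\infty$ on $\R^m$. For
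$p=2$ no exponential scaling is needed and Fact \ref{fact:ose} suffices. We do not revisit the
applications to regression.

\subsection{Our Techniques}

The embedding is $\Pi=SD$, where $D$ scales and $S$ hashes. We analyze $D$ row by row in a Lewis
basis $A$ \cite{Lew78}. The $i$-th row of $DA$ is a fixed unit vector $v_i$ times the length
$r_i=(w_i/u_i)^{1/p}$, where the weights $w_i$ sum to $d$. So the expected number of rows longer
than $\lambda$ is at most $d\lambda^{-p}$. The dilation of $D$ is controlled by $\max_ir_i$ in
$\ell_\infty$ and by $(\sum_ir_i^2)^{1/2}$ in $\ell_2$, and both are $O(d^{1/p})$. This replaces
all the comparisons with stable variables.

For $p>2$, we hash whole rows. Long rows do not collide, and the short rows in each bucket nearly
cancel. Hence $S$ preserves $\norm{DAx}_\infty$ for all $x$ together, and only $D$ has to be tested
on a net. The split by size and the use of Bernstein's inequality come from Andoni's analysis of
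one vector \cite{And17}; hashing of randomly scaled rows also appears in \cite{MO24}. The
max-stability and net step is that of \cite{WZ13}.

For $p<2$, the quantity $\norm{DAx}_2^2$ is the quadratic form of a sum of independent rank-one
matrices. One use of the Ahlswede--Winter trace argument \cite{AW02} bounds it from below in every
direction, and H\"older's inequality returns us to $\ell_p$. The underlying picture is that $D$
performs the Lewis weight sampling of Cohen and Peng \cite{CP15} without knowing the weights. We
do not use their sampling theorem.

The outside tools are the Golden--Thompson and Bernstein inequalities, the standard bound on the
size of a net, and the $\ell_2$ embedding that is part of the construction for $p<2$. The proof of
the Main Theorem is complete at the end of Section \ref{sec:small-analysis}.

\section{Preliminaries}

Let $V\subseteq\R^n$ be a $d$-dimensional subspace containing the columns of $M$. We may assume
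$n\ge d\ge2$. Coordinates on which all of $V$ vanishes play no role, and we omit them from sums.
Implied constants may depend on $p$. Time is measured in the real RAM model, and matrices are
stored sparsely.

\subsection{Lewis Bases}

The following classical basis is used only in the analysis. We include the proof.

\begin{lemma}[Lewis \cite{Lew78}]\label{lem:lewis}
There is a matrix $A\in\R^{n\times d}$ with column space $V$ and rows $w_i^{1/p}v_i^T$, where
$w_i>0$, $\norm{v_i}_2=1$ and $\sum_iw_iv_iv_i^T=I$. Moreover $\sum_iw_i=d$, each $w_i\le1$, and
\begin{equation}\label{eq:lewis}
\norm x_2\le\max\{1,d^{1/2-1/p}\}\cdot\norm{Ax}_p\qquad\text{for all }x\in\R^d .
\end{equation}
\end{lemma}

\begin{proof}
Fix a basis matrix $A_0$ of $V$. For invertible $R$, write the rows of $A=A_0R$ as
$w_i^{1/p}v_i^T$ with $\norm{v_i}_2=1$. The function $\ln\abs{\det R}-\frac1p\sum_iw_i$ tends to
$-\infty$ as $R$ becomes singular or unbounded, so it has a maximizer. Differentiating there along
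$R(I+tX)$ gives $\tr X=\sum_iw_iv_i^TXv_i$ for every $X$. That is, $\sum_iw_iv_iv_i^T=I$. Taking
the trace gives $\sum_iw_i=d$, and testing on $v_i$ gives $w_i\le1$. Finally,
\[
\textstyle\norm x_2^2=\sum_iw_i\ip{v_i}x^2,\qquad\norm{Ax}_p^p=\sum_iw_i\abs{\ip{v_i}x}^p .
\]
For $p\ge2$, H\"older's inequality gives $\norm x_2^2\le d^{1-2/p}\norm{Ax}_p^2$. For $p\le2$, the
bound $\abs{\ip{v_i}x}\le\norm x_2$ gives $\norm x_2^2\le\norm x_2^{2-p}\norm{Ax}_p^p$.
\end{proof}

\subsection{Oblivious Subspace Embeddings}

\begin{fact}[\cite{NN13}]\label{fact:ose}
There are random $m\times n$ matrices $S$, with $s$ entries $\pm1/\sqrt s$ in each column and zeros
elsewhere, such that for each subspace of dimension at most $d$, with probability at least $0.99$,
every $z$ in it satisfies $\frac12\norm z_2\le\norm{Sz}_2\le\frac32\norm z_2$. One may take
$(m,s)=(O(d^{1+\gamma}),O(1))$ for any fixed $\gamma>0$, or $(m,s)=(\tilde O(d),\log^{O(1)}d)$.
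\end{fact}

We call such a matrix an $(m,s)$-OSE.

\subsection{Distributions}

Let $u_1,\dots,u_n$ be independent with $\Pr[u_i>t]=e^{-t}$, and let $D$ be the diagonal matrix
with entries $u_i^{-1/p}$. For $y=Ax$ we have
\[
(Dy)_i=r_i\ip{v_i}x,\qquad r_i=(w_i/u_i)^{1/p}.
\]
Since $\Pr[u_i<t]\le t$, every $\lambda>0$ satisfies
\begin{equation}\label{eq:tail}
\textstyle\sum_i\Pr[r_i>\lambda]\le\sum_iw_i\lambda^{-p}=d\lambda^{-p}.
\end{equation}
For $p<2$, integrating this bound gives
\begin{equation}\label{eq:second}
\E\sum_i\min\{r_i,\lambda\}^2\le\int_0^\lambda2t\cdot d\,t^{-p}\,\mathrm{d}t
=\frac{2}{2-p}\,d\lambda^{2-p}.
\end{equation}

We need two standard concentration bounds. The first is the case of $d\times1$ matrices in
\cite[Theorem 1.6]{Tro12}.

\begin{fact}[Bernstein's inequality]\label{fact:bernstein}
Let $X_i\in\R^d$ be independent with mean zero, $\norm{X_i}_2\le\tau$ and
$\sum_i\E\norm{X_i}_2^2\le\nu$. Then for $\delta>0$,
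$\Pr[\norm{\sum_iX_i}_2\ge\delta]\le(d+1)\exp\big(-\frac{\delta^2/2}{\nu+\tau\delta/3}\big)$.
\end{fact}

\begin{lemma}[after \cite{AW02}]\label{lem:trace}
Let $\zeta_i$ be independent real random variables with $\E e^{\zeta_i}\le1$. With probability at
least $0.99$, we have $\sum_i\zeta_i\ip{v_i}x^2\le\ln(100d)\norm x_2^2$ for all $x\in\R^d$.
\end{lemma}

\begin{proof}
The matrices $X_i=\zeta_iv_iv_i^T$ satisfy $\E e^{X_i}=I+(\E e^{\zeta_i}-1)v_iv_i^T\preceq I$. The
Golden--Thompson inequality $\tr e^{Y+X}\le\tr(e^Ye^X)$ for symmetric matrices
\cite[Section IX.3]{Bha97} lets us remove the $X_i$ one at a time, giving
$\E\tr\exp(\sum_iX_i)\le\tr I=d$. By Markov's inequality, with probability at least $0.99$ no
eigenvalue of $\sum_iX_i$ exceeds $\ln(100d)$.
\end{proof}

\paragraph{Conventions.} We always write $y=Ax$ for a vector of $V$. Put $\Lambda=(100d)^{1/p}$,
and let $\mathcal E$ be the event that $\max_ir_i\le\Lambda$. By \eqref{eq:tail},
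$\Pr[\mathcal E]\ge0.99$. Events are combined by a union bound, and in each of Theorems
\ref{thm:big}--\ref{thm:one} the failure probabilities add up to less than $0.1$.

\section{$p$-norm with $p>2$}

\subsection{Algorithm}

Let $\Pi=SD$, where column $i$ of $S$ has one non-zero entry, a uniform sign $\sigma(i)$ in a
uniform row $h(i)\in\{1,\dots,m\}$. All choices are independent, and $\Pi M$ takes $O(\nnz(M))$
time to compute. We allow any
\begin{equation}\label{eq:m}
m\ge C\big(n^{1-2/p}\,d^{1+2/p}\log^{2/p}d\cdot\log n+d^{3+p}\big),
\end{equation}
where $C$ is a large constant. This covers the choice
$m=\Theta(n^{1-2/p}(d\log d)^{1+2/p}\log n+d^{5+4p})$ of \cite{WZ13}.

\subsection{Analysis}

\begin{theorem}\label{thm:big}
Let $p>2$. With probability at least $0.9$, every $y\in V$ satisfies
\[
\Omega\big((d\log d)^{-1/p}\big)\norm y_p\le\norm{\Pi y}_\infty\le O(\sqrt d)\norm y_p .
\]
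\end{theorem}

Put $\rho=C_1d\log d$ for a large constant $C_1$, which is fixed before $C$. We first show that
hashing has almost no effect.

\begin{lemma}\label{lem:hash}
With probability at least $0.98$, every $y\in V$ satisfies
$\big|\norm{\Pi y}_\infty-\norm{Dy}_\infty\big|\le\frac14\rho^{-1/p}\norm y_p$.
\end{lemma}

\begin{proof}
Let $\delta=\frac14\rho^{-1/p}d^{1/p-1/2}$. By \eqref{eq:lewis} it is enough to bound the difference
by $\delta\norm x_2$. Put $L=\ln(200md)$ and $\tau=\delta/L$. Call row $i$ \emph{long} if
$r_i>\tau$, and \emph{short} otherwise.

By \eqref{eq:tail}, two long rows share a bucket with probability at most $(d\tau^{-p})^2/m$. The
short rows contribute to bucket $j$ the vector
\[
\textstyle z_j=\sum_i\sigma(i)\,\mathbf 1[h(i)=j]\,\mathbf 1[r_i\le\tau]\,r_iv_i .
\]
Its terms are independent, have mean zero and have length at most $\tau$. By H\"older's inequality,
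their second moments sum to at most
\[
\textstyle\nu=\frac1m\sum_i\E r_i^2=\frac1m\,\E[u_1^{-2/p}]\sum_iw_i^{2/p}
=O(d^{2/p}n^{1-2/p}/m),
\]
where the expectation is finite because $p>2$. We need
\[
\nu\le\delta^2/(6L)\qquad\text{and}\qquad(d\tau^{-p})^2/m\le0.01 .
\]
Since $1/\delta=O(\sqrt d\log^{1/p}d)$, these ask that $m/L$ exceed a constant times
$n^{1-2/p}d^{1+2/p}\log^{2/p}d$, and that $m/L^{2p}$ exceed a constant times $d^{2+p}\log^2d$. As
$L=O(\log m)$ and $d\le n$, they follow from the two terms of \eqref{eq:m} respectively. Fact
\ref{fact:bernstein} now gives $\Pr[\norm{z_j}_2\ge\delta]\le(d+1)e^{-L}\le0.01/m$.

So with probability at least $0.98$, no two long rows collide and all $\norm{z_j}_2<\delta$. Then
entry $j$ of $\Pi y$ is within $\delta\norm x_2$ of $\pm(Dy)_i$ if bucket $j$ holds a long row $i$,
and within $\delta\norm x_2$ of $0$ otherwise. Every long row lies in some bucket, and every short
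row has $\abs{(Dy)_i}\le\delta\norm x_2$. Taking maxima proves the lemma.
\end{proof}

\subsubsection{No Overestimation}

On $\mathcal E$, inequality \eqref{eq:lewis} gives, for all $y\in V$,
\begin{equation}\label{eq:over}
\norm{Dy}_\infty\le\Lambda\norm x_2\le10\sqrt d\,\norm y_p .
\end{equation}
With Lemma \ref{lem:hash}, this yields $\norm{\Pi y}_\infty\le11\sqrt d\,\norm y_p$.

\subsubsection{No Underestimation}

For a fixed $y$ with $\norm y_p=1$,
\[
\textstyle\Pr\big[\norm{Dy}_\infty\le\rho^{-1/p}\big]=\prod_i\Pr\big[u_i\ge\rho\abs{y_i}^p\big]
=e^{-\rho}.
\]
Let $\eps=\rho^{-1/p}/(20\sqrt d)$. The unit sphere of $(V,\norm\cdot_p)$ has an $\eps$-net of size
at most $(3/\eps)^d$ \cite{MS86}, and this is at most $e^\rho/100$ for large $C_1$. So with
probability at least $0.99$, every net point has $\norm{Dy}_\infty>\rho^{-1/p}$. By
\eqref{eq:over}, every $y$ on the sphere then has
$\norm{Dy}_\infty\ge\rho^{-1/p}-10\sqrt d\,\eps=\frac12\rho^{-1/p}$. Lemma \ref{lem:hash} gives
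$\norm{\Pi y}_\infty\ge\frac14\rho^{-1/p}$, which proves Theorem \ref{thm:big}.\qed

\section{$p$-norm with $1\le p<2$}

\subsection{Algorithm}

Let $\Pi=SD$, where $S$ is an $(m,s)$-OSE independent of $D$. With $(m,s)=(O(d^{1+\gamma}),O(1))$,
the product $\Pi M$ takes $O(\nnz(M))$ time to compute.

\subsection{Analysis}\label{sec:small-analysis}

\begin{theorem}\label{thm:small}
Let $1\le p<2$. With probability at least $0.9$, every $y\in V$ satisfies
\[
\Omega\big((d\log^2d)^{1/2-1/p}\big)\norm y_p\le\norm{\Pi y}_2\le O(d^{1/p})\norm y_p .
\]
\end{theorem}

This contraction bound implies both of those in \cite{WZ13}, because $d\le n$ and
$2(1/p-1/2)\le1/p$. By Fact \ref{fact:ose} applied to the subspace $DV$, it is enough to prove the
two inequalities for $\norm{Dy}_2$.

\subsubsection{No Overestimation}

By \eqref{eq:second} with $\lambda=\Lambda$ and Markov's inequality,
$\sum_i\min\{r_i,\Lambda\}^2=O(d^{2/p})$ with probability at least $0.99$. On $\mathcal E$ the
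truncation has no effect. So by \eqref{eq:lewis},
\[
\textstyle\norm{Dy}_2\le\big(\sum_ir_i^2\big)^{1/2}\norm x_2\le O(d^{1/p})\norm y_p .
\]

\subsubsection{No Underestimation}\label{sec:small-under}

Put $T=(8\ln(100d))^2$, $t_i=Tw_i$ and $a_i=\min\{t_i,\sqrt{t_i}\}$. If $u_i\le a_i$, then
$t_i/u_i\ge t_i/a_i=\max\{1,a_i\}$, and raising to the power $2/p$ can only increase this. Hence
\[
\E\exp\big(-(t_i/u_i)^{2/p}\big)\le e^{-a_i}+(1-e^{-a_i})\,e^{-\max\{1,a_i\}}\le e^{-a_i/4}.
\]
For the last step, the middle expression is at most $2e^{-a_i}$ if $a_i\ge1$, and at most
$1-(1-1/e)^2a_i$ if $a_i\le1$. Lemma \ref{lem:trace} therefore applies to
$\zeta_i=a_i/4-(t_i/u_i)^{2/p}$. With probability at least $0.99$, for all $x$,
\[
\textstyle\frac14\sum_ia_i\ip{v_i}x^2\le T^{2/p}\norm{Dy}_2^2+\frac18\sqrt T\norm x_2^2 .
\]
Since $w_i\le1$, we have $a_i\ge\sqrt T\,w_i$, so the last term is at most half of the left side.
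Thus
\begin{equation}\label{eq:quad}
\textstyle\sum_ia_i\ip{v_i}x^2\le8\,T^{2/p}\norm{Dy}_2^2 .
\end{equation}

Now let $\omega_i=t_i$ if $t_i\le1$, and $\omega_i=u_i^{2/(2-p)}$ otherwise. The quantity
$\omega_i^{1-2/p}y_i^2$ equals $T^{-2/p}a_i\ip{v_i}x^2$ in the first case and $(Dy)_i^2$ in the
second. By \eqref{eq:quad}, these quantities sum to at most $9\norm{Dy}_2^2$. In both cases
$\E\omega_i=O(t_i)$, so $\sum_i\omega_i=O(Td)$ with probability at least $0.99$. H\"older's
inequality gives
\[
\norm y_p\le\Big(\sum_i\omega_i\Big)^{1/p-1/2}\Big(\sum_i\omega_i^{1-2/p}y_i^2\Big)^{1/2}
\le O\big((d\log^2d)^{1/p-1/2}\big)\norm{Dy}_2 .
\]
This proves Theorem \ref{thm:small}, and with it the Main Theorem.\qed

\subsection{The Dilation for $\ell_1$ Subspace Embeddings}

Let $p=1$, and take $S$ to be an $(m,s)$-OSE with $(m,s)=(\tilde O(d),\log^{O(1)}d)$.

\begin{theorem}\label{thm:one}
With probability at least $0.9$, every $y\in V$ satisfies
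\[
\Omega\big(1/(\sqrt d\log d)\big)\norm y_1\le\norm{\Pi y}_1\le O(\sqrt s\,d\log m)\norm y_1
=\tilde O(d)\norm y_1 .
\]
\end{theorem}

\begin{proof}
The left inequality follows from Section \ref{sec:small-under} and
$\norm{\Pi y}_1\ge\norm{\Pi y}_2$. For the right one, put $\lambda=d/m$ and write $DA=H+B$, where
$H$ keeps the rows with $r_i>\lambda$. The columns of $S$ have $\ell_1$-norm $\sqrt s$. Using Fact
\ref{fact:ose} on the column space of $B$, we get
\[
\norm{\Pi y}_1\le\sqrt s\norm{Hx}_1+\tfrac32\sqrt m\norm{Bx}_2
\le\Big(\sqrt s\sum_{r_i>\lambda}r_i+\tfrac32\Big(m\sum_{r_i\le\lambda}r_i^2\Big)^{1/2}\Big)
\norm x_2 .
\]
By \eqref{eq:second} and \eqref{eq:tail},
\[
\E\Big[m\sum_{r_i\le\lambda}r_i^2\Big]\le2d^2,\qquad
\E\sum_{\lambda<r_i\le\Lambda}r_i\le\int_0^\Lambda\frac{d}{\max\{t,\lambda\}}\,\mathrm{d}t
=d\,(1+\ln(100m)).
\]
The claim follows from Markov's inequality, the event $\mathcal E$ and \eqref{eq:lewis}.
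\end{proof}

\begin{remark}
Here $\Pi M$ takes $O(s\cdot\nnz(M))$ time. Up to constants, the proof uses only that $S$ embeds
subspaces of $\ell_2$ and has columns of $\ell_1$-norm $O(\sqrt s)$. It therefore also applies when
$S$ is preceded by an $(O(d^{1+\gamma}),O(1))$-OSE. The time is then
$O(\nnz(M))+\tilde O(d^{2+\gamma})$.
\end{remark}

\section{Tight Examples for $p>2$}\label{sec:tight}

This section is not needed for the results above. It shows why Theorem \ref{thm:big} must differ
from the statement in \cite{WZ13}.

First consider the matrix $\Pi$ of Theorem \ref{thm:big}. Let $n=2^d$, and let the rows of $M$ be
all the sign vectors. Let $i$ minimize $u_i$, so that $u_i\le5/n$ with probability $1-e^{-5}$, and
take $x$ to be the $i$-th row of $M$. Then $\norm{DMx}_\infty\ge d\,(n/5)^{1/p}$, while
$\norm{Mx}_p=O(\sqrt d\,n^{1/p})$ by Khintchine's inequality. By Lemma \ref{lem:hash}, the dilation
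of $\Pi$ is $\Omega(\sqrt d)$ with probability at least $0.97$.

Changing the matrix does not help. The next theorem applies to $m=n^{1-2/p}\poly(d)\log n$, and it
rules out distortion $O((d\log d)^{2/p})$ because $1/2+1/p>2/p$. The idea of constraining the sizes
of the columns with sparse and dense Gaussian tests is from the lower bound of Wang and Woodruff
for $p<2$ \cite{WW19}.

\begin{theorem}\label{thm:lower}
Fix $p>2$, a sufficiently large $d$, and $\kappa\ge1$. Let $m=o(n^{2-4/p})$. Suppose that for all
large $n$ there is a random $m\times n$ matrix $\Pi$ such that, for each $d$-dimensional subspace
$V$, with probability at least $1/2$,
\begin{equation}\label{eq:emb}
\norm y_p\le\norm{\Pi y}_\infty\le\kappa\norm y_p\qquad\text{for all }y\in V .
\end{equation}
Then $\kappa=\Omega(d^{1/2+1/p}/\sqrt{\log d})$.
\end{theorem}

\begin{proof}
Put $t=\lfloor(d-1)/2\rfloor$, $k=\lceil t^{p/2}\rceil$ and $K=\lfloor kt/100\rfloor$.
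Independently of $\Pi$, choose uniformly random disjoint sets of coordinates $I$ and $J$, of sizes
$k$ and $K$. Also choose independent standard Gaussian vectors $g\in\R^n$ and $g_i\in\R^t$ for
$i\in I\cup J$. For $x\in\R^t$, let $y^I(x)\in\R^n$ have entries $\ip{g_i}x$ on $I$ and zeros
elsewhere, and define $y^J(x)$ likewise. These vectors and $g$ lie in a subspace $V$ of dimension
$d$, on which \eqref{eq:emb} holds with probability at least $1/2$. The exceptional events below
have total probability at most $0.07+o(1)$, so some outcome satisfies \eqref{eq:emb} and avoids all
of them. Write $c_i=\max_j\abs{\Pi_{ji}}$.

\emph{The chosen columns barely interact.} Let $R$ be the largest Euclidean norm of a row of $\Pi$.
With probability at least $0.98$, we have $\norm g_p=O(n^{1/p})$ and
$\norm{\Pi g}_\infty\ge R/100$. Then \eqref{eq:emb} gives $R=O(\kappa n^{1/p})$. For any fixed $\Pi$
obeying this bound, each row has $O_{d,\kappa}(n^{2/p})$ entries of magnitude above $1/(k+K)$. The
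probability that some row has two of them in the columns $I\cup J$ is
$O_{d,\kappa}(mn^{4/p-2})=o(1)$. Outside this event, every $y$ supported on $I\cup J$ satisfies
\begin{equation}\label{eq:diag}
\big|\norm{\Pi y}_\infty-\max_ic_i\abs{y_i}\big|\le\norm y_1/(k+K)\le\norm y_\infty .
\end{equation}

\emph{The columns in $I$ are small.} Let $i\in I$ maximize $c_i$, put $\lambda=c_i$, and take
$y=y^I(g_i/\norm{g_i}_2)$. Then $y_i=\norm{g_i}_2$, and the other entries on $I$ are independent
standard Gaussians. With probability at least $0.98$, we have $y_i\ge\sqrt t/2$ and
$\norm y_p=O(\sqrt t+k^{1/p})=O(\sqrt t)$. Now \eqref{eq:emb} and \eqref{eq:diag} give
$\lambda=O(\kappa)$.

\emph{A vector on $J$ avoids all large columns.} Let $J'=\{j\in J:c_j>\lambda\}$. By symmetry,
$\E\abs{J'}\le K/(k+1)<t/100$, so $\abs{J'}<t$ with probability at least $0.99$. Choose a unit
vector $x$ orthogonal to all $g_j$ with $j\in J'$, as a function of those vectors only. Then
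$y=y^J(x)$ vanishes on $J'$, and its other entries on $J$ are at least $K/2$ independent standard
Gaussians. With probability at least $0.98$, we have $\norm y_p=\Omega(K^{1/p})$ and
$\norm y_\infty=O(\sqrt{\log K})$. By \eqref{eq:emb} and \eqref{eq:diag},
\[
\Omega(K^{1/p})\le\norm{\Pi y}_\infty\le(\lambda+1)\norm y_\infty=O(\kappa\sqrt{\log d}).
\]
Since $K^{1/p}=\Theta(d^{1/2+1/p})$, the theorem follows.
\end{proof}

\end{document}
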